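# Free infinite divisibility over a tracial von Neumann algebra, without moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the limit theory for sums of unbounded self-adjoint operators that are free over an arbitrary tracial von Neumann algebra. We construct a linearizing transform with a continuity theorem, classify the infinitely divisible laws by Lévy triples, prove Khintchine's theorem, and give necessary and sufficient conditions for the convergence of infinitesimal arrays. No moments are assumed, and noncommuting tuples are included. The main new tool is an exact identity showing that every affiliated operator can be rescaled, by an element of the base algebra, to one that is uniformly small over that algebra.

## 1. Introduction

### Previous results

For one scalar-valued variable the theory is complete. Bercovici and Voiculescu [BV] obtained the transform, the continuity theorem and the Lévy–Khintchine formula for arbitrary measures. Bercovici and Pata proved the convergence criterion for identically distributed summands [BP1] and Khintchine's theorem [BP2]. General arrays were treated in [CG, BW].

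Over an algebra $B$, the corresponding results of Speicher [S], Popa–Vinnikov [PV] and Belinschi–Popa–Vinnikov [BPV] concern laws with moments of all orders. Williams [W1] stated a Khintchine theorem for uniformly bounded tracial laws, and asked for an operator-valued version of the continuity theorem of [BV].

For unbounded operators, the best general result I know is Williams's later paper [W2]. It constructs an additive $R$-transform when $\dim B<\infty$, and shows by example that the construction fails in infinite dimension. Unbounded infinitely divisible $R$-diagonal elements, which reduce to one scalar law, are treated in [KPZ].

We remove both the moment assumptions and the restriction on $B$. To my knowledge, Theorems 2–4 below are new even for $B=M_d(\mathbb C)$ with $d\ge2$.

### Setting

Fix a von Neumann algebra $B$ with a faithful normal tracial state $\tau$. A *variable* is a self-adjoint operator affiliated with some tracial von Neumann algebra $(M,\tau)\supset(B,\tau)$. Write $\widetilde M$ for the algebra of affiliated operators and $E:M\to B$ for the trace-preserving expectation. "Free" means free over $B$. Put
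$$k^\pm(x)=\frac{x}{1\pm ix},\qquad \sigma(x)=\frac{x}{1+x^2},\qquad \rho(x)=\frac{x^2}{1+x^2},\qquad h(X)=E\rho(X),$$
and $k=k^+=\sigma-i\rho$. Since $|k|^2=\rho$, we have $\|h(X)\|\le\|Ek(X)\|\le\|h(X)\|^{1/2}$.

A *word* of length $m\ge1$ is an expression
$$w(x)=k^{\epsilon_1}(x)\,b_1\,k^{\epsilon_2}(x)\cdots b_{m-1}\,k^{\epsilon_m}(x),\qquad b_l\in B,\quad \epsilon_l=\pm .$$
The *law* of $X$ is the map $w\mapsto Ew(X)$. Since $1-2ik(X)$ is the Cayley transform, the law determines $(W^*(B,X),\tau,X)$ up to isomorphism. We say $X_n\to X$ *in law* if $\|Ew(X_n)-Ew(X)\|_2\to0$ for every word. For $B=\mathbb C$ this is weak convergence of measures. The law of a free sum is denoted by $\boxplus$. A law is *infinitely divisible* if it has $\boxplus$-roots of all orders.

A *gauge* is a positive injective contraction $g\in B$. It is invertible in $\widetilde B$, so $X\mapsto gXg$ is an automorphism of the semigroup of laws. "Gauges $g_n\to g$" means that $g$ is also a gauge and $\|g_n-g\|_2\to0$.

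Let $D(r)$ be the set of $\lambda\in M_\ell(B)$, $\ell\ge1$, such that $\|\lambda-iJ\|\le r$ for some diagonal matrix $J$ with entries $\pm1$. Both signs are needed, because the upper half-plane does not determine an unbounded law [W2]. We identify $X$ with $1_\ell\otimes X$, apply $E$ entrywise, and use normalized traces.

The constants $\delta_0>\delta_1>\delta_2>0$ below are absolute. Call $X$ *small* if $\|h(X)\|\le\delta_0$. Small variables need not have any moments.

### Results

**Theorem 1 (transform and continuity).**

(a) For any finite family of variables and any $\delta>0$, there is a gauge $g$ with $\|h(gXg)\|\le\delta$ for every $X$ in the family.

(b) If $X$ is small and $\lambda\in D(1/6)$, there is a unique matrix $\varphi_X(\lambda)$ over $B$, of norm at most $1/6$, such that
$$E(\lambda+\varphi_X(\lambda)-X)^{-1}=\lambda^{-1}.$$
The function $\varphi_X$ determines the law of $X$.

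(c) If $X,Y$ are free and $\|h(X)\|,\|h(Y)\|\le\delta_2$, then $X+Y$ is small and $\varphi_{X+Y}=\varphi_X+\varphi_Y$.

(d) $X_n\to X$ in law if and only if there are gauges $g_n\to g$ such that $g_nX_ng_n$ and $gXg$ are small and $\varphi_{g_nX_ng_n}\to\varphi_{gXg}$ pointwise in $L^2$.

(e) The operation $\boxplus$ is cancellative, and $\boxplus$-roots are unique.

In terms of $X$ itself, the transform is defined at the possibly unbounded points $g^{-1}\lambda g^{-1}$. This is how the obstruction in [W2] is avoided.

A *Lévy triple* $(\gamma,\eta,\nu)$ consists of the following data.

- A self-adjoint $\gamma\in B$.
- A normal completely positive map $\eta:B\to B$ with $\tau(\eta(b)b')=\tau(b\eta(b'))$.
- A von Neumann algebra $N$, possibly zero, with a faithful normal semifinite trace $\operatorname{Tr}$, a unital normal $*$-homomorphism $B\to N$, and a self-adjoint $y$ affiliated with $N$. We require $\operatorname{Tr}(\rho(y)b)\le C\tau(b)$ for some $C$ and all $b\in B_+$. The map $\nu:L^1(N)\to L^1(B)$ is defined by $\tau(\nu(z)b)=\operatorname{Tr}(zb)$.

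We identify two choices of the third item when $\nu(w(y))$ agrees for all words of length at least $2$. The *Lévy exponent* of the triple is the $B$-valued function on words
$$L(w)=\begin{cases}\gamma\mp i\big(\eta(1)+\nu(\rho(y))\big),& w=k^\pm,\\ \eta(b)+\nu(w(y)),& w=k^{\epsilon}bk^{\epsilon'},\\ \nu(w(y)),& w\text{ of length}\ge3.\end{cases}$$

**Theorem 2 (Lévy–Khintchine).**

(a) Each Lévy exponent $L$ determines a law $\mu_L$ such that $(\mu_{tL})_{t\ge0}$ is a continuous $\boxplus$-semigroup and $t^{-1}\mu_{tL}(w)\to L(w)$ in $L^2$ as $t\downarrow0$. If $\|L(k)\|\le\delta_1$, then $\mu_L$ is small and
$$\varphi_{\mu_L}(\lambda)=\gamma+\eta(\lambda^{-1})+\nu\big(\lambda(\lambda-y)^{-1}\lambda-\lambda-\sigma(y)\big).\tag{1}$$
The law $\mu_L$ determines the triple.

(b) $X$ is infinitely divisible if and only if $gXg$ has law $\mu_L$ for some gauge $g$ and some $L$. Any gauge with $\|h(gXg)\|\le\delta_2$ will do.

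An *array* is a family $(X_{nj})_{j\le m_n}$ that is free within each row. Let $X'_{nj}$ denote a free copy of $X_{nj}$. Call the array *infinitesimal* if, for every sequence of gauges $g_n$, there are $a_n\in B_+$ with
$$h\big(g_n(X_{nj}-X'_{nj})g_n\big)\le a_n\ \text{ for all }j,\qquad \tau(a_n)\to0.\tag{2}$$
This condition is unchanged when constants are added to the entries. For $\dim B<\infty$ it follows from the usual condition $\max_j\tau\rho(X_{nj})\to0$.

Section 9 gives other sufficient conditions, and shows that Khintchine's theorem fails if either the common majorant or the gauges are dropped from (2). In particular, the main theorem of [W1] is not correct as stated.

**Theorem 3 (Khintchine's theorem and the convergence criterion).**

(a) A law is infinitely divisible if and only if it is the limit of the row sums of an infinitesimal array.

(b) The row sums of an infinitesimal array converge in law if and only if there are gauges $g_n\to g$, self-adjoint $c_{nj}\in\widetilde B$ with $\sum_jc_{nj}$ converging in measure to some $c$, and a Lévy exponent $L$, such that $Y_{nj}=g_nX_{nj}g_n-c_{nj}$ satisfy
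$$\Big\|\sum_jEk(Y_{nj})\Big\|\le\delta_1,\qquad \sum_j\|Ek(Y_{nj})\|_2^2\to0,\qquad \sum_jEw(Y_{nj})\to L(w)\text{ in }L^2$$
for every word $w$. The limit is then $g^{-1}(c+Z)g^{-1}$, where $Z$ has law $\mu_L$.

(c) If each row is identically distributed, $m_n\to\infty$, and the row sums converge in law, then the array is automatically infinitesimal.

In finite dimension the gauges disappear and the centering is explicit.

**Theorem 4.** Let $\dim B<\infty$. Then $L\mapsto\mu_L$ is a bijection from Lévy exponents onto infinitely divisible laws. Consider an array with $\max_j\tau\rho(X_{nj})\to0$, and self-adjoint $b_n\in B$. Put
$$c_{nj}=E[X_{nj}1_{|X_{nj}|\le1}],\qquad Y_{nj}=X_{nj}-c_{nj},\qquad \beta_n=b_n+\sum_jc_{nj}.$$
Then $b_n+\sum_jX_{nj}$ converges in law to $\mu_L$ if and only if
$$\beta_n+\sum_jEk(Y_{nj})\to L(k),\qquad \sum_jEw(Y_{nj})\to L(w)\ \text{ for all words of length}\ge2.$$

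Section 8 applies this to noncommuting tuples and deduces a Bercovici–Pata theorem on $\mathbb R^d$.

## 2. Preliminaries

We use standard facts about the measure topology on $\widetilde M$. The algebraic operations are continuous, injective elements are invertible, and inversion is continuous. The subalgebra $\widetilde B$ and the positive cone are closed. On norm-bounded sets, convergence in measure, in $L^1$ and in $L^2$ coincide.

The *rank* of $T$ is the trace of its support, and $|T|^2=T^*T$. A sequence of variables is *tight* if its spectral distributions under $\tau$ are tight.

The symbols $\lesssim$ and $\asymp$, between numbers or positive operators, hide absolute constants. We often use the Cauchy–Schwarz inequality
$$\Big\|\sum_jE[A_j^*D_jA_j']\Big\|_p\le\max_j\|D_j\|\ \Big\|\sum_jE|A_j|^2\Big\|_p^{1/2}\Big\|\sum_jE|A_j'|^2\Big\|_p^{1/2},\qquad p=2,\infty.\tag{3}$$
It also holds with $\nu$ in place of $E$.

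**Lemma 2.1.**

(a) Let $X_n^1,\dots,X_n^q$ be free for each $n$, and let $X^1,\dots,X^q$ be free, with $X_n^l\to X^l$ in law. Then $Q(X^1_n,\dots,X^q_n)\to Q(X^1,\dots,X^q)$ in law for every self-adjoint polynomial $Q$ with coefficients in $B$.

(b) If $(X_n)$ is tight and $Ew(X_n)$ converges in $L^2$ for every word, then $X_n$ converges in law.

In (a), some of the variables may be elements of $\widetilde B$ converging in measure.

*Proof.* (a) Replace each variable by its image under a real $f\in C_c(\mathbb R)$ with $f(x)=x$ on $[-t,t]$. By tightness, this changes $Q$ by an operator whose rank tends to $0$ as $t\to\infty$, uniformly in $n$. By the resolvent identity the same holds for $w(Q)$. As $w(Q)$ is bounded, the change is uniformly small in $L^2$.

After this replacement, $w(Q)$ is approximated in norm, uniformly in $n$, by polynomials in $B$ and the $k^\pm(X_n^l)$. By freeness, their expectations are given by universal finite nested expressions in the individual laws. These converge, because multiplication is $L^2$-continuous on bounded sets.

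(b) The Cayley transforms define a unitary in a tracial ultraproduct, which contains $B$. By tightness it does not have the eigenvalue $-1$, so it is the Cayley transform of a variable $X$. For $b\in B$ we have $\tau(bw(X))=\lim\tau(bw(X_n))$. Hence $Ew(X)=\lim Ew(X_n)$. ∎

**Lemma 2.2 (subordination).** Let $X_1,\dots,X_m$ be free with sum $S$, and let $b\in B$ satisfy $\operatorname{Im}b\ge\epsilon>0$. Then $F=(E(b-S)^{-1})^{-1}$ exists in $\widetilde B$. There are $\omega_j\in\widetilde B$ such that $(\omega_j-X_j)^{-1}$ is bounded and
$$E(\omega_j-X_j)^{-1}=F^{-1},\qquad \sum_j(\omega_j-F)=b-F,\qquad \operatorname{Im}\omega_j\le\operatorname{Im}F.$$
Variables with the same law have the same $\omega_j$.

*Proof.* Put $R=(b-S)^{-1}$, and let $E_j$ be the expectation onto $W^*(B,X_j)$. For two bounded variables, the two identities are the subordination theorem [V, BMS], and moreover
$$E_jR=(\omega_j-X_j)^{-1}.\tag{4}$$
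Formula (4) remains true for the expectation onto any larger algebra that is free from the other summand [BB]. Induction gives the case of $m$ bounded variables. The inequality is the known fact $\operatorname{Im}(E(\omega-X)^{-1})^{-1}\ge\operatorname{Im}\omega$ [BPV].

In general, $-\operatorname{Im}E_jR=E_j[R^*(\operatorname{Im}b)R]$ is injective by faithfulness. So $E_jR$ is injective, and likewise $ER$. Apply the bounded case to $X_j^t=X_j1_{|X_j|\le t}$. As $t\to\infty$ we have $R^t\to R$ in $L^2$. Therefore $F^t\to F$, and $\omega_j^t=X_j^t+(E_jR^t)^{-1}$ converges in measure to some $\omega_j\in\widetilde B$. All the relations, including (4), pass to the limit.

The last assertion follows from (4) and the automorphism of the free product that exchanges the two variables. ∎

## 3. The gauge identity

**Proposition 3.1.** Let $X$ be a variable and $m\ge2$. Let $\hat X=X\oplus(-X)$, affiliated with $M\oplus M$ with the averaged trace. Let $S$ be a sum of $m$ free copies of $\hat X$, and put
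$$a=E(1+S^2)^{-1},\qquad g=\Big(\frac{ma}{m-1+a}\Big)^{1/2}.$$
Then $g$ is a gauge, and
$$h(gXg)=\frac{1-a}{m}\le\frac1m.$$
If $X_n\to X$ in law, the corresponding gauges satisfy $g_n\to g$.

*Proof.* The element $a$ is a positive injective contraction, hence so is $g$. Since $S$ and $-S$ have the same law, $E(i-S)^{-1}=-ia$. Apply Lemma 2.2 with $b=i$. Then $F=ia^{-1}$, and all the $\omega_j$ equal
$$\frac{i+(m-1)F}{m}=ig^{-2}.$$
Thus $E(ig^{-2}-\hat X)^{-1}=-ia$, that is,
$$E(i-g\hat Xg)^{-1}=-i\,g^{-1}ag^{-1}=-i\,\frac{m-1+a}{m}.$$
Take imaginary parts and use that $\rho$ is even. Continuity follows from Lemma 2.1(a). ∎

Applying this to the direct sum of $q$ variables gives the bound $q/m$ for each of them. This proves Theorem 1(a).

## 4. The transform of a small variable

Fix $X$ and write $h=h(X)$. For $\omega\in D(1/3)$, the resolvent $P_\omega=(\omega-X)^{-1}$ exists and has norm at most $3/2$, because $\|P_{iJ}\|\le1$. We have $P_\omega=(1+P_\omega(iJ-\omega))P_{iJ}$, where the first factor and its inverse have norm at most $3/2$. Also $|P_{iJ}X|^2=\rho(X)$. Hence
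$$|P_\omega X|^2\asymp\rho(X),\qquad |(XP_\omega)^*|^2\asymp\rho(X).\tag{5}$$
Put
$$K_\omega(X)=\omega P_\omega\omega-\omega=\omega P_\omega X=XP_\omega\omega.$$
The last equality and (5) give
$$\|ET^*T\|_p+\|ETT^*\|_p\lesssim\|h\|_p\qquad\text{for }T\in\{P_\omega X,\ XP_\omega\},\ p=2,\infty.\tag{6}$$

Write $\omega^{-1}=-iJ+z$, so that $\|z\|\le1/2$. Let $k_J=X(1+iJX)^{-1}$, a diagonal matrix with entries $k^\pm(X)$. Then
$$K_\omega(X)=k_J(1-zk_J)^{-1}=\sum_{m\ge0}k_J(zk_J)^m.\tag{7}$$
If $z$ has superdiagonal $(b_1,\dots,b_{\ell-1})$ and no other entries, the upper right entry of (7) is a word. Up to a scalar factor, every word arises in this way with $\omega\in D(1/12)$.

**Lemma 4.1.** There is $\delta_0\le1/8$ such that the following hold for small $X$ and $\lambda\in D(1/6)$.

(a) The equation $EP_{\lambda+r}=\lambda^{-1}$ has a unique solution $r=\varphi_X(\lambda)$ with $\|r\|\le1/6$, and in fact $\|r\|\le1/12$. On each ball of $D(1/6)$, the map $\varphi_X$ is $\frac12$-Lipschitz both in norm and in $L^2$.

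(b) Put $a=P_{\lambda+r}\lambda-1=P_{\lambda+r}(X-r)$. Then
$$Ea=0,\qquad |r|^2\lesssim h,\qquad E|a|^2\lesssim h,\qquad \|E|a^*|^2\|_2\lesssim\|h\|_2.$$

(c) We have $\|r-EK_\lambda(X)\|_p\le\frac12\|r\|_p$ for $p=2,\infty$, and
$$\|r-EK_\lambda(X)\|_1\lesssim\|Ek(X)\|_2^2.\tag{8}$$

(d) For any finite family of small variables $Y_j$,
$$\Big\|\sum_j\big(\varphi_{Y_j}(\lambda)-Ek_J(Y_j)\big)\Big\|\lesssim\Big\|\sum_jh(Y_j)\Big\|.$$

*Proof.* (a) Since $P_\omega\omega=1+P_\omega X$, the equation is equivalent to
$$r=\Psi(\lambda,r):=\lambda E[P_{\lambda+r}X].$$
By (5), $|\Psi|^2\lesssim h$. With $\omega=\lambda+r$ and $\omega'=\lambda'+r'$,
$$\Psi(\lambda,r)-\Psi(\lambda',r')=(\lambda-\lambda')E[P_\omega X]+\lambda'E[P_\omega(\omega'-\omega)P_{\omega'}X].$$
By (6), its $p$-norm is $\lesssim\delta_0^{1/2}(\|\lambda-\lambda'\|_p+\|r-r'\|_p)$ for $p=2,\infty$. The contraction principle gives (a), and also $|r|^2\lesssim h$.

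(b) This follows from (5), (6) and $\|rr^*\|_2=\|r^*r\|_2$.

(c) The resolvent identity gives $EP_\lambda-\lambda^{-1}=E[P_\lambda rP_{\lambda+r}]$. Multiply by $\lambda$ on both sides and put $T=XP_\lambda$. This yields
$$EK_\lambda(X)-r=E[Tr(1+a)].\tag{9}$$
By (6), the right side has $p$-norm $\lesssim\delta_0^{1/2}\|r\|_p$, which proves the first assertion.

Put $\kappa=\|Ek(X)\|_2\ge\|h\|_2$. By (7) and (3), $\|EK_\lambda(X)\|_2\lesssim\kappa$. Consequently $\|ET\|_2\lesssim\kappa$ and $\|r\|_2\lesssim\kappa$, so $\|(ET)r\|_1\lesssim\kappa^2$. Splitting $r$ by its polar decomposition gives
$$\|Tra\|_1\le\tau(T^*T\,|r^*|)^{1/2}\,\tau(aa^*|r|)^{1/2}\lesssim\|h\|_2\|r\|_2\lesssim\kappa^2.$$
This proves (8).

(d) In (9) we have $ETT^*\lesssim h$ and $E|r(1+a)|^2\lesssim h$. Sum (9) over $j$ and use (3). Then use (7) and (3) to replace $K_\lambda$ by $k_J$. ∎

By uniqueness, $\varphi_{X+c}=\varphi_X+c$ whenever $X$ and $X+c$ are small and $\|c\|\le1/12$.

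Define the *dispersion* of a small variable by $s(X)=-\operatorname{Im}\varphi_X(i)$. Taking adjoints in the defining equation gives $\varphi_{-X}(i)=-\varphi_X(i)^*$, so $s(-X)=s(X)$.

**Lemma 4.2.** Let $X$ be any variable, and suppose $E(i+r-X)^{-1}=-i$ with $\|r\|\le1/6$. Put $s=-\operatorname{Im}r$ and $a=iP_{i+r}-1$. Then $s\asymp E|a|^2$. If moreover $\operatorname{Re}r=0$, then $h(X)\lesssim s$.

*Proof.* Write $P=P_{i+r}$. Then
$$\operatorname{Re}(1+a)=-\operatorname{Im}P=P^*(1-s)P=(1+a)^*(1-s)(1+a).$$
Applying $E$ gives $s=E[a^*(1-s)a]$, which proves the first claim. If $r=-is$, then $PX=a-iPs$. By (5), $h\lesssim E|a|^2+s^2\lesssim s$. ∎

In particular, $0\le s(X)\lesssim h(X)$ for every small $X$.

**Lemma 4.3.** Let $X_n$ be small.

(a) If $X_n\to X$ in law, then $X$ is small and $\varphi_{X_n}\to\varphi_X$ pointwise in $L^2$.

(b) If $\varphi_{X_n}\to\varphi$ pointwise in $L^2$, then every $Ew(X_n)$ converges in $L^2$ to a limit that depends only on $\varphi$.

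*Proof.* (a) Norm balls are $L^2$-closed, so $X$ is small. By (7), $\Psi_n(\lambda,r)\to\Psi(\lambda,r)$ in $L^2$ for fixed $\lambda,r$. These maps are uniform $L^2$-contractions in $r$, so their fixed points converge.

(b) The limit $\varphi$ inherits the bound and the Lipschitz estimates of Lemma 4.1(a). Given $\omega\in D(1/12)$, the contraction principle gives $\lambda_n,\lambda\in D(1/6)$ with
$$\lambda_n+\varphi_{X_n}(\lambda_n)=\omega=\lambda+\varphi(\lambda).$$
Then $\|\lambda_n-\lambda\|_2\le2\|\varphi_{X_n}(\lambda)-\varphi(\lambda)\|_2\to0$. Hence $EK_\omega(X_n)=\omega\lambda_n^{-1}\omega-\omega$ converges to $\omega\lambda^{-1}\omega-\omega$. Now read off the words from (7). ∎

Together with Proposition 3.1 and Lemma 2.1(a), this proves parts (b) and (d) of Theorem 1.

## 5. Free sums

For a finite free family $(Y_j)$ put $\Delta=\|\sum_jEk(Y_j)\|$. Note that $\|\sum_jh(Y_j)\|\le\Delta$.

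The next proof adapts the expansion of Haagerup [H] and Lehner [L]. For unbounded variables the expansion need not converge in norm, but it converges in $L^2$.

**Proposition 5.1.** There is $\delta_1>0$ such that, if $\Delta\le3\delta_1$, then the $Y_j$ and $S=\sum_jY_j$ are small, $\|Ek(S)\|\lesssim\Delta$, and $\varphi_S=\sum_j\varphi_{Y_j}$.

*Proof.* Take $3\delta_1\le\delta_0$ and fix $\lambda$. Let $r_j,a_j$ be as in Lemma 4.1, and put $r=\sum_jr_j$ and $\theta=\|\sum_jE|a_j|^2\|$. By that lemma, $\|r\|\lesssim\Delta$ and $\theta\lesssim\Delta$. Choose $\delta_1$ so that $\|r\|\le1/6$ and $\theta<1$. Consider
$$W=1+\sum_{m\ge1}\ \sum_{j_1\ne j_2,\ \dots,\ j_{m-1}\ne j_m}a_{j_1}\cdots a_{j_m}.$$
By freeness, the products are orthogonal and centered, and
$$\|a_{j_1}a_{j_2}\cdots a_{j_m}\|_2=\|(E|a_{j_1}|^2)^{1/2}a_{j_2}\cdots a_{j_m}\|_2.$$
So the terms of length $m$ have total squared norm at most $\theta^m$. Thus $W\in L^2$ and $EW=1$.

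Let $W_j$ be the sum of the terms that do not begin with $a_j$, including $1$. Then
$$W=(1+a_j)W_j,\qquad \sum_j(W-W_j)=W-1.$$
In the algebra of affiliated operators, $(1+a_j)^{-1}=1+\lambda^{-1}(r_j-Y_j)$. Hence $\lambda^{-1}(r_j-Y_j)W=W_j-W$. Summing over $j$ gives $(\lambda+r-S)W=\lambda$, and therefore
$$E(\lambda+r-S)^{-1}=\lambda^{-1}.$$
For $\lambda=i$, the resolvent identity now gives $\|Ek(S)\|=\|E(i-S)^{-1}+i\|\lesssim\Delta$. After decreasing $\delta_1$, $S$ is small, and uniqueness gives $\varphi_S(\lambda)=r$. ∎

Theorem 1(c) follows once $\delta_2\le\delta_1^2$. For Theorem 1(e), choose a gauge by part (a) so that Proposition 5.1 applies to all the sums involved. Then subtract or divide the transforms, and use part (b). This completes the proof of Theorem 1.

Call a free family *light* if $\Delta\le\delta_1$. The following converse to Proposition 5.1 assumes nothing about the summands.

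**Proposition 5.2.** There is $\delta_2\in(0,\delta_1^2]$ with the following property. Let $X_j$ be free with sum $S$, and suppose $\|h(S)\|\le\delta_2$. Then there are self-adjoint $c_j\in\widetilde B$, with $\sum_jc_j=\operatorname{Re}\varphi_S(i)$, such that the family $Y_j=X_j-c_j$ is light. The dispersions $s_j=s(Y_j)$ satisfy
$$\sum_js_j=s(S),\qquad \|Ek(Y_j)\|_2\lesssim\|s_j\|_2,\qquad h(Y_j)\lesssim s_j\lesssim h(X_j-X_j').\tag{10}$$
Variables with the same law have the same $c_j$.

*Proof.* Apply Lemma 2.2 at $b=i+\varphi_S(i)$, where $F=i$. Write $\omega_j=i+c_j-is_j$ with $c_j,s_j$ self-adjoint. Then $s_j\ge0$ and $\sum_j(c_j-is_j)=\varphi_S(i)$. In particular $\|s_j\|\le1/12$, and
$$E(i-is_j-Y_j)^{-1}=-i.$$
Lemma 4.2 gives $h(Y_j)\lesssim s_j$, so $\sum_jh(Y_j)\lesssim s(S)\lesssim\delta_2$.

For suitable $\delta_2$, each $Y_j$ is therefore small, and $\varphi_{Y_j}(i)=-is_j$. By Lemma 4.1(d), $\Delta\lesssim\delta_2$, so the family is light. Lemma 4.1(c) gives the bound on $\|Ek(Y_j)\|_2$.

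Finally, $k(x)+k(-x)=-2i\rho(x)$, so Proposition 5.1 applies to the pair $(Y_j,-Y_j')$. It gives
$$2s_j=s(Y_j-Y_j')\lesssim h(Y_j-Y_j')=h(X_j-X_j').\qquad∎$$

Consider arrays with $\sup_n\sum_j\tau\rho(Y_{nj})<\infty$. We say that such an array has *tight jumps* if
$$\lim_{t\to\infty}\limsup_n\sum_j\tau\rho(Y_{nj}/t)=0.$$
It is equivalent to require this with $\tau(1_{|Y_{nj}|>t})$ in place of $\tau\rho(Y_{nj}/t)$.

For $t\ge1$ we have $\rho(x/t)\le\rho(x)$ and $|\sigma(x/t)-\sigma(x)/t|\le\rho(x)/2$. Hence, for any finite family,
$$\Big\|\sum_jEk(Y_j/t)\Big\|\le3\Big\|\sum_jEk(Y_j)\Big\|.\tag{11}$$

**Lemma 5.3.** An array with light rows has tight row sums if and only if it has tight jumps.

*Proof.* We omit the index $n$. For $t\ge1$ put $Y_j^t=Y_j1_{|Y_j|\le t}$. The centered parts of the $Y^t_j$ are orthogonal, with total squared $L^2$-norm at most $(1+t^2)\delta_1$. Since $|x1_{|x|\le t}-\sigma(x)|\le t\rho(x)$, we also have $\|\sum_jEY_j^t\|\le(1+t)\delta_1$. So $\sum_jY_j^t$ is bounded in $L^2$, uniformly in $n$. It differs from the row sum $S$ by an operator of rank at most $\sum_j\tau(1_{|Y_j|>t})$. Thus tight jumps give tight sums.

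For the converse we prove
$$\sum_j\tau\rho(Y_j/t)\lesssim\tau\rho(S/t)+t^{-2}\qquad(t\ge1).\tag{12}$$
By (11) and Proposition 5.1,
$$\sum_j\tau s(Y_j/t)=\tau s(S/t)\lesssim\tau\rho(S/t).$$
Fix $Y=Y_j$, and put $\omega=i+\varphi_{Y/t}(i)$ and $T=(\omega-Y/t)^{-1}Y/t$. By (5), $\|T\|_2^2\asymp\tau\rho(Y/t)$. Also $T-ET=-ia\omega$, with $a$ as in Lemma 4.2, so $\|T-ET\|_2^2\lesssim\tau s(Y/t)$.

The projection $e=1_{|Y|>1}$ satisfies $Ee\le2h(Y)\le1/4$. By duality, $\|E(Te)\|_2\le\frac12\|T\|_2$. Moreover $\|T(1-e)\|_2^2\lesssim t^{-2}\tau\rho(Y)$. Therefore
$$\|T\|_2\le2\|T-ET\|_2+2\|T(1-e)\|_2,$$
which gives $\tau\rho(Y/t)\lesssim\tau s(Y/t)+t^{-2}\tau\rho(Y)$. Summing over $j$ proves (12). ∎

## 6. Lévy exponents

Say that an array $(Y_{nj})$ *has exponent* $L$ if
$$\sup_n\Big\|\sum_jEk(Y_{nj})\Big\|<\infty,\qquad \sum_jEw(Y_{nj})\to L(w)\ \text{ in }L^2\text{ for every word}.$$

A Lévy exponent extends to expressions $v=f_1b_1\cdots b_{m-1}f_m$ with $m\ge2$ and $f_l\in k\cdot C(\mathbb R\cup\{\infty\})$, by
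$$L(v)=\nu(v(y))+1_{m=2}\,f_1'(0)f_2'(0)\,\eta(b_1).\tag{13}$$
If an array has this exponent, then $\sum_jEv(Y_{nj})\to L(v)$. To see this, approximate each $f_l/k$ uniformly by polynomials in $k^\pm$ and use (3). In particular,
$$\sum_j\tau\rho(Y_{nj}/t)\to t^{-2}\tau\eta(1)+\operatorname{Tr}\rho(y/t),$$
so the array has tight jumps, by dominated convergence.

The next lemma is the converse. Yang [Y] also interprets the Lévy–Itô decomposition as the splitting of a degenerate Hilbert algebra.

**Lemma 6.1.** If an array has exponent $L$ and tight jumps, then $L$ is a Lévy exponent. A Lévy exponent determines its triple.

*Proof.* Let $\mathcal A$ be the full unital C\*-free product of $B$ and $C(\mathbb R\cup\{\infty\})$. Each variable defines a representation of $\mathcal A$. Let $I$ be the algebraic two-sided ideal generated by $k$, and let $I^2$ be the span of products of two elements of $I$. The ideal $I$ is $*$-closed, and $k-k^*=-2ik^*k\in I^2$.

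Along a fixed free ultrafilter, put
$$\langle a,a'\rangle=\lim_n\sum_j\tau\big((a^*a')(Y_{nj})\big),\qquad a,a'\in I.$$
By traciality, the seminorm of $aka'$ is at most $C\|a\|\|a'\|$, so the form is finite. Let $H$ be the resulting Hilbert space. It is an $\mathcal A$-bimodule, and $*$ is an antiunitary exchanging the two actions.

The vectors $bwb'$, with $w$ a word, are total in $H$. By (3), their vector functionals on $B$ are dominated by multiples of $\tau$. So $B$ acts normally on both sides.

Let $H_1$ be the closure of $I^2$, and $H_0=H_1^\perp$. Both are sub-bimodules, and $I$ annihilates $H_0$ on both sides. The ideal $I^2$ is norm dense in the closure of $I$, so it contains an approximate unit of that closure. Consequently the image of $I^2$ in $H_1$ is a Hilbert algebra. Let $N$ be its left von Neumann algebra, with natural trace $\operatorname{Tr}$ [D, Part I, Chs. 5–6]. The left action on $H_1$ is a unital homomorphism $\pi:\mathcal A\to N$.

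For $a\in I$, the component $a_1$ of $a$ in $H_1$ is a bounded vector whose left multiplication operator is $\pi(a)$. By the definition of the natural trace,
$$\operatorname{Tr}\pi(a^*a')=\langle a_1,a_1'\rangle,\qquad a,a'\in I.\tag{14}$$
The spectral projection of $\pi|_{C(\mathbb R\cup\{\infty\})}$ at $\infty$ is dominated by $\pi(\rho(x/t))$ for every $t$. By (14) and tightness of the jumps, it is zero. So $\pi(f)=f(y)$ for a self-adjoint $y$ affiliated with $N$. For $b\ge0$ we have $\operatorname{Tr}(\rho(y)b)\le\langle k,kb\rangle\le C\tau(b)$.

Let $\xi$ be the common component of $k$ and $k^*$ in $H_0$. For $b\ge0$ we also have $\langle\xi,\xi b\rangle\le C\tau(b)$. Hence
$$\tau(\eta(b)b')=\langle\xi,b\xi b'\rangle$$
defines a normal completely positive map $\eta:B\to B$. It is symmetric because $\xi^*=\xi$.

For a word $w=k^\epsilon bw'$ we have $\tau(L(w)b')=\langle k^{-\epsilon},bw'b'\rangle$. Split this inner product along $H_0\oplus H_1$. By (14), the $H_1$ part is $\operatorname{Tr}(w(y)b')$. The $H_0$ part is $\tau(\eta(b)b')$ if $w'$ has length one, and zero otherwise. Finally, put $\gamma=\operatorname{Re}L(k)$, and note that $\operatorname{Im}L(k)=-L(k^-k^+)$. So $L$ is the exponent of $(\gamma,\eta,\nu)$.

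For uniqueness, the values of $L$ on words of length at least $3$ determine $\nu\big((1-(1-\rho(y))^m)w(y)\big)$ for every $w$ of length at least $2$. Letting $m\to\infty$ recovers $\nu(w(y))$. Then $\eta$ and $\gamma$ are determined. ∎

Define $L(K_\lambda)$ by applying $L$ termwise to (7). Since $k_J=\sigma-iJ\rho$, the result is the right side of (1).

**Proposition 6.2.** Let an array have light rows and satisfy $\sum_j\|Ek(Y_{nj})\|_2^2\to0$. Its row sums $S_n$ converge in law if and only if the array has a Lévy exponent $L$. The limit is then small, with transform $L(K_\lambda)$.

*Proof.* By Proposition 5.1 and (8),
$$\varphi_{S_n}(\lambda)-\sum_jEK_\lambda(Y_{nj})\to0\tag{15}$$
in $L^1$. Both terms are bounded in norm, so this also holds in $L^2$.

Suppose $S_n$ converges. Lemma 4.3(a), (15) and (7) show that the array has an exponent. Its jumps are tight by Lemma 5.3, so Lemma 6.1 applies.

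Conversely, suppose the array has Lévy exponent $L$. By (3), the series (7) for $\sum_jEK_\lambda(Y_{nj})$ converges geometrically, uniformly in $n$. So $\varphi_{S_n}(\lambda)\to L(K_\lambda)$. The jumps are tight, so $(S_n)$ is tight by Lemma 5.3. Lemmas 4.3 and 2.1(b) finish the proof. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2(a)

*Step 1: bounded jumps.* Suppose $y$ is bounded. The map $Q\mapsto\eta(Q(0))+\nu(yQ(y)y)$ on $B\langle x\rangle$ is completely positive and exponentially bounded. By the bounded Lévy–Khintchine theorem [S, PV], for each $t>0$ there is a bounded $B$-valued variable $Z_t$ with free cumulants $t\kappa_m$, where
$$\kappa_1=\gamma+\nu(y\rho(y)),\qquad \kappa_m(b_1,\dots,b_{m-1})=\nu(yb_1y\cdots b_{m-1}y)+1_{m=2}\,\eta(b_1)\quad(m\ge2).$$
The expressions $\tau(\kappa_m(b_1,\dots,b_{m-1})b_m)$ are cyclically invariant. This is equivalent to traciality of $\tau\circ E$ [BD, §2], so the GNS construction realizes $Z_t$ as a variable in our sense.

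By the moment–cumulant formula, $\sup_{t\le1}\|Z_t\|<\infty$ and
$$t^{-1}E[Z_tb_1\cdots b_{m-1}Z_t]=\kappa_m(b_1,\dots,b_{m-1})+O(t).$$
Approximate $k^\pm(x)/x$ by polynomials on a bounded interval and use (3). For words of length one, use also $k^\pm=x\mp ixk^\pm$. We obtain $t^{-1}Ew(Z_t)\to L(w)$ in norm, uniformly over words of a given length with contractive coefficients.

*Step 2: general jumps.* Suppose $\|L(k)\|\le\delta_1/3$. Let $L_n$ be the exponent obtained by replacing $y$ with $y1_{|y|\le n}$. Then $\|L_n(k)\|\le2\delta_1/3$, and $L_n(w)\to L(w)$ in $L^2$.

Form row $n$ from $m_n\ge n$ free copies of the variable $Z_{1/m_n}$ associated with $L_n$. Take $m_n$ so large that the error in Step 1 is at most $\delta_1/(3n)$ for all words of length at most $n$ with contractive coefficients. This array satisfies the hypotheses of Proposition 6.2 and has exponent $L$. Hence there is a small law with transform $L(K_\lambda)$.

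*Step 3: the semigroup.* Let $L$ be arbitrary. For all sufficiently small $t$, Step 2 gives a small variable $X_t$ with transform $tL(K_\lambda)$. By Lemma 4.1(c), $\|Ek(X_t)\|\le\frac32t\|L(k)\|$. So by Proposition 5.1, a free sum of such variables $X_{t_l}$ has transform $(\sum_lt_l)L(K_\lambda)$ whenever $(\sum_lt_l)\|L(k)\|\le\delta_1$.

Define $\mu_{tL}$ as the $m$-th convolution power of the law of $X_{t/m}$, for large $m$. The preceding paragraph shows that this does not depend on $m$, that it gives a semigroup, and that (1) holds when $\|L(k)\|\le\delta_1$. Continuity in $t$ follows from Lemmas 4.3 and 2.1.

By (8) and Lemma 4.1(c), $t^{-1}EK_\lambda(X_t)\to L(K_\lambda)$ in $L^1$ with bounded norms. By (7), $t^{-1}\mu_{tL}(w)\to L(w)$ in $L^2$. Since roots are unique, $\mu_L$ determines all the $\mu_{L/m}$, hence $L$, hence the triple. ∎

We note two consequences. The limit in Proposition 6.2 is $\mu_L$. Also, translating $\mu_L$ by a self-adjoint $c\in B$ replaces $\gamma$ by $\gamma+c$, because $\varphi_{X_t+tc}=\varphi_{X_t}+tc$ for small $t$.

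### Proof of Theorems 3 and 2(b)

The conditions in Theorem 3(b) are sufficient, and give the stated limit, by Proposition 6.2 and Lemma 2.1(a).

Now take any array whose row sums $S_n$ converge in law to $X$. By Proposition 3.1 there are gauges $g_n\to g$ with $\|h(g_nS_ng_n)\|\le\delta_2$. Proposition 5.2 gives light rows $Y_{nj}=g_nX_{nj}g_n-c_{nj}$, whose dispersions satisfy $\sum_js_{nj}\le1$. By Lemma 4.3(a),
$$\sum_jc_{nj}=\operatorname{Re}\varphi_{g_nS_ng_n}(i)\ \to\ c:=\operatorname{Re}\varphi_{gXg}(i)\in B.$$
Hence $\sum_jY_{nj}\to gXg-c$ in law.

Suppose the array is infinitesimal. Then (2) and (10) give $s_{nj}\lesssim a_n$, and so
$$\sum_j\|Ek(Y_{nj})\|_2^2\lesssim\sum_j\tau(s_{nj}^2)\lesssim\tau\Big(a_n\sum_js_{nj}\Big)\le\tau(a_n)\to0.$$
By Proposition 6.2, $(Y_{nj})$ has a Lévy exponent $L$, and $gXg-c$ has law $\mu_L$. This proves Theorem 3(b), and shows that $X$ is infinitely divisible.

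Suppose instead that each row is identically distributed and $m_n\to\infty$. Then $s_{nj}$ does not depend on $j$, so $h(Y_{n1})\lesssim1/m_n$. By Lemma 2.1(a),
$$X_{n1}-X_{n1}'=g_n^{-1}(Y_{n1}-Y'_{n1})g_n^{-1}\to0\quad\text{in law}.$$
Multiplication by contractions does not increase generalized singular values. So for any gauges $\tilde g_n$, the elements $a_n=h(\tilde g_n(X_{n1}-X'_{n1})\tilde g_n)$ satisfy (2). This proves Theorem 3(c).

Finally, let $X$ be infinitely divisible, and let row $n$ consist of $n$ free copies of its $n$-th root. By part (c) this array is infinitesimal, which completes Theorem 3(a). For this array we may take $g_n=g$ to be any gauge with $\|h(gXg)\|\le\delta_2$. Absorbing $c$ into $\gamma$ proves Theorem 2(b). ∎

## 8. Finite dimension and tuples

### Proof of Theorem 4

All norms on $B$ are now equivalent, and constants may depend on $B$.

*Scaling.* Let $t>0$. We have
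$$k(x/t)=k(x)/t+i(1-1/t)\,k(x)\,k(x/t).$$
Together with (13), this shows that if $(Y_{nj})$ has Lévy exponent $L$, then $(Y_{nj}/t)$ has a Lévy exponent $L^t$ depending only on $L$ and $t$. Its triple has $\eta/t^2$ and $y/t$ in place of $\eta$ and $y$. By dominated convergence, $L^t(k)\to0$ as $t\to\infty$.

Apply this to the rows of $n$-th roots of $\mu_{L/m}$. For large $m$, the rescaled rows are eventually light. Proposition 6.2 then shows that division by $t$ takes $\mu_{L/m}$ to $\mu_{L^t/m}$. Hence it takes $\mu_L$ to $\mu_{L^t}$.

In finite dimension $\|h(X/t)\|\to0$, so scalar gauges suffice in Theorem 2(b). This proves the bijection.

Dividing by a large $t$ and using (11) also removes the lightness assumption from one direction of Proposition 6.2:

(∗) *If an array has Lévy exponent $L$ and $\sum_j\|Ek(Y_{nj})\|^2\to0$, then its row sums converge to $\mu_L$.*

*Centering.* Let $Y=X-c$ be an entry of the array in the theorem, with $n$ so large that $\|c\|\le1/2$. Put $Z=X1_{|X|\le1}-c$. Then $EZ=0$, $\|Z\|\le2$, and $E\sigma(Z)=-E[Z\rho(Z)]$. The rank of $Y-Z$ is $\tau(1_{|X|>1})\le5\tau\rho(Y)$. It follows that
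$$\|Ek(Y_{nj})\|\le C\,\tau\rho(Y_{nj}),\qquad \max_j\tau\rho(Y_{nj})\to0.\tag{16}$$
This is the operator-valued form of the centering estimate in [BW].

*Sufficiency.* The hypotheses imply that $\sum_j\tau\rho(Y_{nj})$ is bounded. By (16), $\sum_j\|Ek(Y_{nj})\|$ is bounded and $\sum_j\|Ek(Y_{nj})\|^2\to0$. So $(\beta_n)$ is bounded. Apply (∗) along each subsequence on which $\beta_n$ converges.

*Necessity.* Suppose $S_n=\beta_n+\sum_jY_{nj}$ converges to $\mu_L$. Fix $t\ge1$ with $\|h(S_n/t)\|\le\delta_2$ for all $n$. Absorb $\beta_n$ into one summand and apply Proposition 5.2. This gives
$$Y_{nj}/t=Y^\circ_{nj}+d_{nj},\qquad d_{nj}\in B,$$
where the rows $(Y^\circ_{nj})$ are light and have tight sums, hence tight jumps.

By (10), $\max_j\|h(Y^\circ_{nj})\|\to0$. With (16), this gives $\max_j\|d_{nj}\|\to0$. So $s(Y_{nj}/t)=s(Y_{nj}^\circ)$ for large $n$. Taking imaginary parts in (8) at $\lambda=i$, and using (11) and (16), we get
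$$t^{-2}\tau\rho(Y_{nj})\le\tau\rho(Y_{nj}/t)\le\tau s(Y^\circ_{nj})+C\,(\tau\rho(Y_{nj}))^2.$$
For large $n$ the last term can be absorbed on the left. Thus $\sum_j\tau\rho(Y_{nj})$ is bounded. Since $d_{nj}\to0$ uniformly, $(Y_{nj})$ also has tight jumps.

By a diagonal argument and Lemma 6.1, every subsequence has a further subsequence along which $(Y_{nj})$ has a Lévy exponent $L'$. By (∗), $\sum_jY_{nj}\to\mu_{L'}$ along it. Then $\beta_n$ is a difference of tight sequences, hence bounded, and we may assume $\beta_n\to\beta$. By uniqueness in Theorem 2, $L$ is obtained from $L'$ by adding $\beta$ to its drift. The required limits therefore hold along a subsequence of every subsequence, and so along the whole sequence. ∎

### Tuples

A tuple $(X_1,\dots,X_d)$ of possibly noncommuting variables over $B$ is encoded by the single variable $X=\operatorname{diag}(X_1,\dots,X_d)$ over $M_d(B)$. Free sums of tuples correspond to free sums over $M_d(B)$.

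A convolution root $Y$ of a diagonal variable is again diagonal. Indeed, $Y-\sum_ae_{aa}Ye_{aa}$ is a root of $0$, so it vanishes by Theorem 1(e). Thus Theorems 1–4 apply to joint laws of tuples.

**Corollary 5.** Let $p_n$ be probability measures on $\mathbb R^d$, and let $m_n\to\infty$. The classical powers $p_n^{*m_n}$ converge weakly if and only if the sums of $m_n$ free copies of a commuting $d$-tuple with distribution $p_n$ converge in joint noncommutative law.

*Proof.* Suppose the classical powers converge, with Gaussian covariance $A$ and Lévy measure $\Pi$. By the classical convergence criterion, there is $\gamma\in\mathbb R^d$ such that, for every bounded smooth $f$ with $f(0)=0$,
$$m_n\!\int f\,dp_n\to\sum_a\gamma_a\partial_af(0)+\tfrac12\sum_{a,b}A_{ab}\partial_a\partial_bf(0)+\int\Big(f-\sum_a\sigma(x_a)\partial_af(0)\Big)d\Pi.$$
Apply this to the entries of words in $\operatorname{diag}(x_1,\dots,x_d)$. The free array has the Lévy exponent with drift $\operatorname{diag}(\gamma_a)$, with $\eta$ the Schur multiplication by $A$, and with $N=M_d(L^\infty(\Pi))$ and $y=\operatorname{diag}(x_a)$. Now apply (∗).

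Conversely, suppose the free sums converge. By Lemma 2.1(a), every real linear combination of their coordinates converges in distribution. By the one-dimensional theorem [BP1], the same holds for the classical sums. The Cramér–Wold theorem finishes the proof. ∎

## 9. The infinitesimality condition

**Proposition 9.1.** Each of the following implies (2).

(i) $\dim B<\infty$ and $\max_j\tau\rho(X_{nj})\to0$.

(ii) $EX_{nj}^2\le u_n$ for all $j$, where $u_n\in B_+$ and $\tau(u_n)\to0$.

(iii) $h(X_{nj})\le u_n$ for all $j$, with $u_n$ as in (ii), and $\lim_{t\to\infty}\limsup_n\sum_j\tau(1_{|X_{nj}|>t})=0$.

*Proof.* In case (i), the variables in (2) tend to $0$ in measure uniformly in $j$, and $a_n$ can be taken scalar.

In case (ii), $\rho(gDg)\le gD^2g$ for every variable $D$, so we may take $a_n=2g_nu_ng_n$.

In case (iii), truncate at a level $t_n\to\infty$ chosen so that $t_n^2\tau(u_n)\to0$. The truncated array satisfies (ii). Truncation changes $\rho(g_n(X_{nj}-X_{nj}')g_n)$ by a self-adjoint contraction $R_{nj}$ of rank $\lesssim\tau(1_{|X_{nj}|>t_n})$. Add $\sum_jE|R_{nj}|$ to the majorant. ∎

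For the two examples, let $B=L^\infty[0,1]$, and let $Z\in1\otimes L^\infty[0,1]\subset B\bar\otimes L^\infty[0,1]$ take the values $\pm1$ with equal probability.

This $Z$ is not infinitely divisible over $B$. Otherwise, by Theorem 2, formula (1) would hold for $Z/t$ with $t$ large. Then
$$\varphi_{Z/t}(z)=\tfrac12\big(\sqrt{z^2+4/t^2}-z\big)$$
would extend analytically to the upper half-plane. But it has a branch point at $2i/t$.

**Example 9.2 (the common majorant is needed).** Let $p_{n1},\dots,p_{nn}$ be the indicators of $n$ equal intervals partitioning $[0,1]$, and put $X_{nj}=p_{nj}Z$. These variables are free over $B$, because centered elements of different algebras $W^*(B,X_{nj})$ have product zero. They have norm $1$ and rank $1/n$. So they tend to $0$ in law uniformly in $j$, also after conjugation by any gauges. Yet every row sum equals $Z$.

This array satisfies all the hypotheses of [W1, Theorem 6.1] and violates its conclusion. Here "weak" is read as weak\*, as the compactness argument in that paper requires.

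**Example 9.3 (the gauges are needed).** Let $q=1_{[0,1-1/n]}$, and split $q$ into $n^2$ projections $p_j\in B$ of equal trace. Choose projections $f_j\le1-q$ in $B\bar\otimes L^\infty[0,1]$ with $\tau(f_j)=\tau(p_j)$ and $Ef_j\le1/n$. In a II$_1$ factor containing this algebra, choose partial isometries $v_j$ from $p_j$ to $f_j$, and put $T_j=p_j+nv_j$.

The support of $T_jZT_j^*$ lies under the projection
$$\frac{T_jT_j^*}{1+n^2}\le\frac{2(p_j+n^2f_j)}{1+n^2}.$$
Let $X_{nj}$ be free variables with the laws of the $T_jZT_j^*$. Then
$$\max_j\|E\,1_{X_{nj}\ne0}\|\le4/n.$$
By Proposition 5.1, condition (2) holds for $g_n=1$, even with $\|a_n\|\to0$.

However, $qX_{nj}q$ has the law of $p_jZ$. So the row sum $S_n$ has compression $qS_nq$ with the law of $qZ$. Since $S_n-qS_nq$ has rank at most $2/n$, we get $S_n\to Z$ in law.
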